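# A short proof of Pólya's conjecture for thin products

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wang proved that $a\Omega_1\times\Omega_2$ satisfies Pólya's Dirichlet and Neumann inequalities for small $a$, if $\Omega_1$ is Lipschitz and $\Omega_2$ is piecewise smooth. Their proof rests on Seeley's sharp remainder estimate and on the Frank–Larson two-term asymptotics for Lipschitz domains. We give a short proof that uses neither. It also allows $\Omega_2$ to be Lipschitz or rougher, and makes the dependence of the threshold on $\Omega_2$ explicit.

## 1. Introduction

For a bounded open set $\Omega\subset\mathbb R^d$, let $N_\Omega(\lambda)$ be the number of Dirichlet or Neumann eigenvalues of $-\Delta$ below $\lambda$. As in [HW], Neumann statements presuppose that the spectrum is discrete. This is automatic for Lipschitz domains. Put
$$w_d(\lambda)=(2\pi)^{-d}\,|\{\xi\in\mathbb R^d:|\xi|^2<\lambda\}|,\qquad 
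\sigma=\begin{cases}-1&\text{(Dirichlet)},\\+1&\text{(Neumann)}.\end{cases}$$
Pólya's conjecture is the scale-invariant statement
$$\sigma\big(N_\Omega(\lambda)-|\Omega|\,w_d(\lambda)\big)\ge0\qquad\text{for all }\lambda>0.\tag{P}$$

### Previous results

Pólya [P] and Kellner [Ke] proved (P) for tiling domains. Laptev [La] showed that a product satisfies (P) if a factor of dimension at least two does. The recent preprints [TW] on simply connected planar domains therefore cover products with such a factor. Freitas and Salavessa [FS] treated thin cylinders.

For general factors the result is due to He and Wang [HW, Theorem 1.1]. It says that *if $\Omega_1\subset\mathbb R^m$ is a bounded Lipschitz domain, $\Omega_2\subset\mathbb R^n$ is a bounded piecewise smooth domain, and $m,n\ge2$, then $a\Omega_1\times\Omega_2$ satisfies (P) for all small $a$.* A separate argument treats an interval $\Omega_1$ (their Theorem 1.2). They also allow a closed manifold in place of $\Omega_2$ (their Theorem 1.3).

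Their proof uses three substantial results:

- Seeley's estimate $N_{\Omega_2}=|\Omega_2|w_n+O(\lambda^{(n-1)/2})$ [Se];
- the two-term asymptotics of Riesz means on Lipschitz domains [FL1];
- improved Berezin–Li–Yau and Kröger inequalities, for intermediate energies [FL2].

It distinguishes cases by boundary condition, dimension and energy range. He, Jiang, Lin and Wang [HJLW] later added a second term to the inequality for smooth $\Omega_2$, by the same method. I know of no other proof of the general theorem.

### What is new

Let $\delta_x$ be the distance from a point $x$ of a domain to the boundary of that domain, and set
$$A(\Omega)=\sup_{t>0}\frac{|\{x\in\Omega:\delta_x<t\}|}{t\,|\Omega|}.$$
This is finite if $\partial\Omega$ is covered by finitely many Lipschitz images of $[0,1]^{d-1}$, because $\partial\Omega$ is then covered by $O(t^{1-d})$ balls of radius $t\le1$. In particular it is finite for Lipschitz domains and for piecewise smooth domains, even with cusps or slits.

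**Theorem.** *Let $m\ge1$ and $n\ge2$, and let $\Omega_1\subset\mathbb R^m$ be a bounded Lipschitz domain. There is $\varepsilon=\varepsilon(\Omega_1,n)>0$ with the following property. If $\Omega_2\subset\mathbb R^n$ is a bounded open set with $A(\Omega_2)<\infty$ and $0<a\le\varepsilon/A(\Omega_2)$, then $a\Omega_1\times\Omega_2$ satisfies (P) for both boundary conditions.*

This contains Theorems 1.1 and 1.2 of [HW]; the remaining case $m=n=1$ is the classical case of a rectangle. Their Theorem 1.3 is recovered in Section 6.

The simplification comes from two observations.

1. The thin factor only has to supply a gain of boundary order, and the constant does not matter. Such a gain follows from the trace inequality, because a function that jumps across the boundary cannot be close to a function with small gradient. This replaces [FL1] and [FL2].
2. The elementary pointwise Weyl law has an error proportional to $1/\delta_x$, which just fails to be integrable. In a product, the interaction of the two errors is controlled by the *smaller* of them, and $\min(1/\delta_x,1/\delta_y)\le(\delta_x\delta_y)^{-1/2}$ is integrable. This replaces [Se].

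## 2. Notation and two lemmas

Let $\lambda_j$ be the eigenvalues of $\Omega\subset\mathbb R^d$ for the chosen boundary condition. Let $\phi_j$ be real orthonormal eigenfunctions, extended by zero. For $x\in\Omega$ put
$$e_x(\lambda)=\sum_{\lambda_j<\lambda}\phi_j(x)^2,\qquad r_x=e_x-w_d,$$
so that $N_\Omega=\int_\Omega e_x\,dx$. We write $\lambda=k^2$ throughout.

Besides basic Fourier analysis and interior elliptic regularity, we use two textbook facts.

**Trace inequality** [G, Theorem 1.5.1.10]. If $X$ is a bounded Lipschitz domain and $U$ is $X$ or its exterior, then
$$\|v\|_{L^2(\partial X)}^2\le C\,\|v\|_{L^2(U)}\|v\|_{H^1(U)}\qquad(v\in H^1(U)).\tag{1}$$

**Heat kernel bound** [D, §§2.1, 2.4]. The Dirichlet heat kernel of any open set is at most $(4\pi t)^{-d/2}$. The Neumann heat kernel of a bounded Lipschitz domain is at most $C\max(1,t^{-d/2})$. Taking $t=k^{-2}$ gives, in these two cases,
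$$e_x(k^2)\le Ck^d\qquad(k\ge k_0>0).\tag{2}$$
In the Dirichlet case $C$ depends only on $d$.

Each of $N_\Omega,e_x,w_d,r_x$ has the form $f(\lambda)=df([0,\lambda))$ for a signed measure $df$. For such functions define the commutative and associative product
$$(f\star g)(\lambda)=\iint_{s+t<\lambda}df(s)\,dg(t)=\int_{[0,\lambda)}f(\lambda-t)\,dg(t).$$
Its unit is $w_0:=\mathbf 1_{(0,\infty)}$. Separation of variables and Fubini's theorem give
$$N_{X\times Y}=N_X\star N_Y,\qquad w_m\star w_n=w_{m+n}.$$
With $|f|_k=\sup_{[0,k^2]}|f|$ and $V_k(g)=|dg|([0,k^2))$, we have
$$|(f\star g)(k^2)|\le|f|_k\,V_k(g).\tag{3}$$
Finally, $w_2(\lambda)=\lambda/4\pi$, so $4\pi(N_\Omega\star w_2)(\lambda)=\sum_j(\lambda-\lambda_j)_+$.

**Lemma 1 (boundary gain).** *For a bounded open set $X\subset\mathbb R^m$, the function*
$$G_X=4\pi\sigma\,(N_X-|X|w_m)\star w_2$$
*is nonnegative. If $X$ is a Lipschitz domain and $k_0>0$, there is $c>0$ such that $G_X(k^2)\ge ck^{m+1}$ for all $k\ge k_0$.*

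**Lemma 2 (interior Weyl law).** *If $\Omega\subset\mathbb R^d$ is bounded and open, $x\in\Omega$ and $k\delta_x\ge1$, then*
$$|r_x|_k\le Ck^{d}(k\delta_x)^{-1},\qquad |w_1\star r_x|_k\le Ck^{d+1}(k\delta_x)^{-3/2},$$
*where $C$ depends only on $d$.*

The lemmas are proved in Sections 4 and 5.

## 3. Proof of the Theorem

By scaling, it suffices to prove (P) for $X\times Y$, where $X=\Omega_1$ and $Y=a^{-1}\Omega_2$. Note that $A(Y)=aA(\Omega_2)\le\varepsilon$. All constants in this section depend only on $X$ and $n$.

**Small $k$.** In the Dirichlet case, $N_{X\times Y}(k^2)=0$ when $k^2$ is below the first eigenvalue of $X$. In the Neumann case, $0$ is an eigenvalue of $X$ and $G_Y\ge0$, so
$$N_{X\times Y}(k^2)\ge N_Y(k^2)\ge k^{-2}\sum_j(k^2-\lambda_j(Y))_+\ge c|Y|k^n.$$
This exceeds $|X||Y|w_{m+n}(k^2)$ for small $k$. Hence (P) holds for $k\le k_0$, with some $k_0=k_0(X,n)>0$.

**All other $k$.** Let $k\ge k_0$ and put
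$$J(y)=\big(N_X\star e_y-|X|w_{m+n}\big)(k^2),\qquad y\in Y.$$
We must show that $\int_Y\sigma J\,dy\ge0$. We claim that
$$\sigma J(y)\ge k^{m+n-1}\Big(c-\frac{Ck}{(1+k\delta_y)^{3/2}}-\frac{C}{\sqrt{\delta_y}}\Big).\tag{4}$$

Suppose first that $k\delta_y\ge1$. Since $e_y=w_n+r_y$ and $N_X=|X|w_m+\int_Xr_x\,dx$, the number $J(y)$ is the value at $k^2$ of
$$(N_X-|X|w_m)\star w_n\;+\;|X|\,w_m\star r_y\;+\;\int_Xr_x\star r_y\,dx .$$
These three terms produce the three terms of (4).

*First term.* By Lemma 1, applied with $k_0/\sqrt2$,
$$\sigma\big((N_X-|X|w_m)\star w_n\big)(k^2)=\frac{(G_X\star w_{n-2})(k^2)}{4\pi}\ge\frac{w_{n-2}(k^2/2)}{4\pi}\min_{[k^2/2,\,k^2]}G_X\ge ck^{m+n-1}.\tag{5}$$

*Second term.* Write $w_m\star r_y=(w_1\star r_y)\star w_{m-1}$. By (3) and Lemma 2, its absolute value at $k^2$ is at most $Ck^{m+n}(k\delta_y)^{-3/2}$.

*Third term.* Lemma 2 gives
$$|r_y|_k\le Ck^{n-1}/\delta_y,\qquad V_k(r_y)\le e_y(k^2)+w_n(k^2)\le Ck^n.$$
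For every $x\in X$ we likewise have $|r_x|_k\le Ck^{m-1}/\delta_x$ and $V_k(r_x)\le Ck^m$. This follows from Lemma 2 if $k\delta_x\ge1$, and from (2) otherwise. Applying (3) in both orders gives
$$|(r_x\star r_y)(k^2)|\le Ck^{m+n-1}\min\Big(\frac1{\delta_x},\frac1{\delta_y}\Big)\le\frac{Ck^{m+n-1}}{\sqrt{\delta_x\delta_y}}.$$
Since $A(X)<\infty$, the integral $\int_X\delta_x^{-1/2}dx$ is finite. This proves (4) when $k\delta_y\ge1$.

If $k\delta_y<1$, then $\sigma J(y)\ge-Ck^{m+n}$. In the Neumann case this holds because $N_X\star e_y\ge0$. In the Dirichlet case it holds because $J(y)\le N_X(k^2)e_y(k^2)\le Ck^{m+n}$ by (2). As $k\ge k_0$, (4) follows after enlarging $C$.

It remains to average (4) over $Y$. The proportion of $Y$ on which $\delta_y<t$ is at most $\varepsilon t$. So for decreasing $h\ge0$, the mean of $h(\delta_y)$ is at most $\varepsilon\int_0^{1/\varepsilon}h(t)\,dt$. Therefore
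$$\frac1{|Y|}\int_Y\sigma J\,dy\ge k^{m+n-1}\big(c-2C\varepsilon-2C\sqrt\varepsilon\,\big),$$
which is positive for small $\varepsilon$. ∎

The step (5) from Riesz means to products is the idea of Laptev [La] and Aizenman–Lieb [AL]. Setting the gain from $X$ against the error from $Y$ is the strategy of [HW].

## 4. Proof of Lemma 1

Step 1 is the classical argument of Berezin, Li–Yau and Kröger (see [La]), keeping a term that is usually discarded, as in [FL2, FLP]. The lower bound $ck^{m+1}$ itself is known from [FL1, FL2]. See also [GLW] for Dirichlet Riesz means of order at least $3/2$, and [HS] for the Neumann problem. To my knowledge, the proof in Steps 2 and 3 is new.

We write $\|\cdot\|$, $\|\cdot\|_X$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $\mathbb R^m$, $X$ and $\partial X$. Traces are taken from inside $X$ unless stated otherwise. In $L^2(\mathbb R^m)$, let $P_\lambda$ be the projection onto $\operatorname{span}\{\phi_j:\lambda_j<\lambda\}$, and let $Q_\lambda$ be the Fourier projection onto $\{|\xi|^2<\lambda\}$. Define
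$$T=(1-S')\mathbf 1_XS,\qquad (S,S')=\begin{cases}(Q_{\lambda/2},\,P_\lambda)&\text{(Dirichlet)},\\ (P_{\lambda/2},\,Q_\lambda)&\text{(Neumann)}.\end{cases}$$

**Step 1: $G_X(\lambda)\ge\frac\lambda2\|T\|_{\rm HS}^2$ for every bounded open $X$.** Here $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

Let $p_j=|\widehat\phi_j|^2$, with the unitary Fourier transform. By Plancherel and Parseval, $\int p_j\,d\xi=1$ and $\sum_jp_j(\xi)=(2\pi)^{-m}|X|$. Hence $G_X(\lambda)=\sigma(R-R_0)$, where
$$R=\sum_j\int(\lambda-\lambda_j)_+\,p_j\,d\xi,\qquad R_0=\sum_j\int(\lambda-|\xi|^2)_+\,p_j\,d\xi.$$

In the Dirichlet case $\phi_j\in H^1(\mathbb R^m)$, so $\int|\xi|^2p_j\,d\xi=\lambda_j$. Thus $R=\sum_{\lambda_j<\lambda}\int(\lambda-|\xi|^2)p_j\,d\xi$, and
$$R_0-R\ge\sum_{\lambda_j\ge\lambda}\int(\lambda-|\xi|^2)_+\,p_j\,d\xi\ge\frac\lambda2\sum_{\lambda_j\ge\lambda}\|Q_{\lambda/2}\phi_j\|^2=\frac\lambda2\|T\|_{\rm HS}^2 .$$

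In the Neumann case $e^{i\xi\cdot x}$ lies in the form domain $H^1(X)$, so $\sum_j\lambda_jp_j(\xi)=|\xi|^2\sum_jp_j(\xi)$. Thus $R_0=\int_{|\xi|^2<\lambda}\sum_j(\lambda-\lambda_j)p_j\,d\xi$, and
$$R-R_0\ge\sum_j(\lambda-\lambda_j)_+\int_{|\xi|^2\ge\lambda}p_j\,d\xi\ge\frac\lambda2\sum_{\lambda_j<\lambda/2}\|(1-Q_\lambda)\phi_j\|^2=\frac\lambda2\|T\|_{\rm HS}^2 .$$

In particular $G_X\ge0$. From now on $X$ is Lipschitz and $k\ge k_0$.

**Step 2: $T$ detects boundary values.** Let $\|g\|=1$, and put $u=\mathbf 1_XSg$ and $v=S'u$, so that $Tg=u-v$. For either boundary condition,
$$u|_X\in H^1(X),\quad\|\nabla u\|_X\le k,\qquad v\in H^1(\mathbb R^m),\quad\|\nabla v\|\le k.$$
So $Tg$ has $H^1$ norm at most $Ck$ on each side of $\partial X$. Since $v$ has no jump across $\partial X$, the inner and outer traces of $Tg$ differ by the trace of $Sg$. Applying (1) on both sides gives
$$\|Sg\|_\partial^2\le Ck\,\|Tg\|.\tag{6}$$

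The range of $S$ contains a function with nonzero trace. In the Neumann case take $\mathbf 1_X$. In the Dirichlet case take a suitable translate of any nonzero function in the range, all of which are continuous. By (6), $T\ne0$, and so $G_X(k^2)>0$. Since $G_X$ is continuous, it remains only to prove the bound for large $k$.

**Step 3: test on small bumps.** Let $L\ge1$ be a constant to be chosen, and let $k\ge L$ and $\ell=L/k$. Since $\partial X$ is locally a Lipschitz graph, there are at least $c\ell^{1-m}$ disjoint balls $B(z_i,\ell)$ with $z_i\in\partial X$. Moreover, $\partial X\cap B(z_i,\ell/2)$ has surface measure at least $c\ell^{m-1}$. (For $m=1$, surface measure is counting measure.)

Let $g_i$ be the function $(\ell-|x-z_i|)_+$, normalized in $L^2(\mathbb R^m)$. The $g_i$ are orthonormal, and
$$\|\nabla g_i\|\le Ck/L,\qquad\|g_i\|_\partial^2\ge ck/L .$$
The operator $S$ is a spectral projection of the Laplacian on $\mathbb R^m$ or of the Neumann Laplacian on $X$. Their form domains contain $g_i$ and $g_i|_X$ respectively. The spectral theorem therefore gives
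$$\|g_i-Sg_i\|_X\le\sqrt2\,k^{-1}\|\nabla g_i\|,\qquad\|\nabla(g_i-Sg_i)\|_X\le\|\nabla g_i\|.$$
By (1), it follows that $\|g_i-Sg_i\|_\partial^2\le Ck/L^2$.

None of these constants depends on $L$. Fix $L$ so large that $\|g_i-Sg_i\|_\partial\le\frac12\|g_i\|_\partial$. Then $\|Sg_i\|_\partial^2\ge c'k$, and (6) gives $\|Tg_i\|\ge c''>0$. Hence
$$\|T\|_{\rm HS}^2\ge\sum_i\|Tg_i\|^2\ge c'''k^{m-1},$$
and Step 1 completes the proof. ∎

## 5. Proof of Lemma 2

This is the classical Fourier Tauberian argument of Levitan [Le], Avakumović [Av] and Hörmander [H]. See Safarov [Sa] for estimates of this type with explicit constants. We give the full proof. By scaling we may assume that $\delta_x=1$ and $k\ge1$.

**An exact identity.** If $\psi$ is an even Schwartz function with $\operatorname{supp}\widehat\psi\subset(-1,1)$, then
$$\sum_j\psi(\sqrt{\lambda_j})\,\phi_j(x)^2=(2\pi)^{-d}\int\psi(|\xi|)\,d\xi.\tag{7}$$
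Indeed, $K(z)=(2\pi)^{-d}\int\psi(|\xi|)e^{i\xi\cdot z}d\xi$ is smooth and radial, and it is supported in $\{|z|<1\}$ by the Paley–Wiener theorem. For $|\xi|^2=\lambda_j$, the functions $\phi_j(x+z)$ and $\phi_j(x)e^{-i\xi\cdot z}$ have the same means over the spheres $|z|=s<1$. This is because both means are regular solutions of the same radial equation, with the same value at $0$. Hence
$$\langle K(\cdot-x),\phi_j\rangle=\psi(\sqrt{\lambda_j})\,\phi_j(x).$$
The eigenfunction expansion of $K(\cdot-x)\in C_c^\infty(\Omega)$ converges in $L^2$ after applying any power of $\Delta$, and hence locally uniformly. Evaluating it at $x$ gives (7).

**The first estimate.** Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$, $\rho>0$ on $[-1,1]$, and $\operatorname{supp}\widehat\rho\subset(-1,1)$. For example, take a multiple of $\widehat b^{\,2}$, where $b\ge0$ is an even bump supported in $(-\frac12,\frac12)$. Put
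$$F(\tau)=\operatorname{sgn}(\tau)\,e_x(\tau^2),\qquad F_0(\tau)=\operatorname{sgn}(\tau)\,w_d(\tau^2),\qquad E=F-F_0 .$$
With $\psi(s)=\rho(\tau-s)+\rho(\tau+s)$, identity (7) says that $\rho*dF=\rho*dF_0$, where $*$ is ordinary convolution on $\mathbb R$. The right side is $O((1+|\tau|)^{d-1})$. Both measures are positive, so each gives $[\tau-1,\tau+1]$ mass $O((1+|\tau|)^{d-1})$. Consequently
$$|E(\tau)-E(\tau-s)|\le C(1+|s|)^d(1+|\tau|)^{d-1}.$$
The function $\rho*E$ is odd and has zero derivative, so it vanishes. Thus
$$E(\tau)=\int\rho(s)\big(E(\tau)-E(\tau-s)\big)\,ds=O\big((1+|\tau|)^{d-1}\big).\tag{8}$$
This is the first estimate.

**The second estimate.** Let $0<t\le k$. Integrating the identity in (8), and then using the bound in (8), gives
$$\int_0^tE=\int\rho(s)\Big(\int_{t-s}^tE-\int_{-s}^0E\Big)ds=O(k^{d-1}).\tag{9}$$
Since $w_1(\lambda)=\sqrt\lambda/\pi$, we have
$$(w_1\star r_x)(t^2)=\frac1\pi\int_0^tE(\tau)h(\tau)\,d\tau,\qquad h(\tau)=\frac{\tau}{\sqrt{t^2-\tau^2}}.$$
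Split the integral at $(t-1)_+$. On the left part, $h$ is increasing and at most $\sqrt t$, so (9) and integration by parts give $O(k^{d-1/2})$. On the right part, $\int h\le\sqrt{2t}$, so (8) gives $O(k^{d-1/2})$. ∎

## 6. Closed manifolds

**Corollary** ([HW, Theorem 1.3]). *Let $X\subset\mathbb R^m$, $m\ge1$, be a bounded Lipschitz domain, and let $M$ be a closed Riemannian manifold of dimension $n\ge2$. Then $aX\times M$ satisfies (P) for both boundary conditions and all small $a$.*

*Proof.* As in [HW], we use the classical Weyl law on closed manifolds [Le, Av]:
$$\big|N_M(\lambda)-|M|w_n(\lambda)\big|\le C(1+\lambda)^{(n-1)/2}.$$
Since $N_M\ge1$, it also gives $N_M(\lambda)\ge c\lambda^{n/2}$ for all $\lambda>0$.

Let $Y$ be $M$ with lengths multiplied by $1/a\ge1$. Then $N_Y(k^2)\ge c|Y|k^n$. As in Section 3, $X\times Y$ therefore satisfies (P) for $k\le k_0$, with $k_0$ independent of $a$.

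For $k\ge k_0$, the function $r=N_Y-|Y|w_n$ satisfies $|r|_k\le Ca|Y|k^{n-1}$, and
$$N_{X\times Y}-|X||Y|w_{m+n}=|Y|\,(N_X-|X|w_m)\star w_n+r\star N_X .$$
By (5), (3) and (2), $\sigma$ times the right side at $k^2$ is at least $(c-Ca)|Y|k^{m+n-1}$. This is positive for small $a$. ∎

## References

[AL] M. Aizenman, E. H. Lieb, On semi-classical bounds for eigenvalues of Schrödinger operators, *Phys. Lett. A* 66 (1978).

[Av] V. G. Avakumović, Über die Eigenfunktionen auf geschlossenen Riemannschen Mannigfaltigkeiten, *Math. Z.* 65 (1956).

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[FL1] R. L. Frank, S. Larson, Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains, *Invent. Math.* 241 (2025).

[FL2] R. L. Frank, S. Larson, Semiclassical inequalities for Dirichlet and Neumann Laplacians on convex domains, *Comm. Pure Appl. Math.* 79 (2026).

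[FLP] R. L. Frank, S. Larson, P. Pfeiffer, Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian, arXiv:2502.02388.

[FS] P. Freitas, I. Salavessa, Families of non-tiling domains satisfying Pólya's conjecture, *J. Math. Phys.* 64 (2023).

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GLW] L. Geisinger, A. Laptev, T. Weidl, Geometrical versions of improved Berezin–Li–Yau inequalities, *J. Spectr. Theory* 1 (2011).

[H] L. Hörmander, The spectral function of an elliptic operator, *Acta Math.* 121 (1968).

[HJLW] X. He, R. Jiang, F. Lin, Z. Wang, New qualitative and quantitative estimates for Neumann eigenvalues toward Pólya's conjecture, arXiv:2610.19455.

[HS] E. M. Harrell II, J. Stubbe, Two-term, asymptotically sharp estimates for eigenvalue means of the Laplacian, *J. Spectr. Theory* 8 (2018).

[HW] X. He, Z. Wang, Pólya's conjecture for thin products, *Int. Math. Res. Not.* (2026); arXiv:2402.12093. Theorem numbers refer to the arXiv version.

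[Ke] R. Kellner, On a theorem of Pólya, *Amer. Math. Monthly* 73 (1966).

[La] A. Laptev, Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces, *J. Funct. Anal.* 151 (1997).

[Le] B. M. Levitan, On the asymptotic behavior of the spectral function of a self-adjoint differential equation of the second order, *Izv. Akad. Nauk SSSR Ser. Mat.* 16 (1952).

[P] G. Pólya, On the eigenvalues of vibrating membranes, *Proc. London Math. Soc.* (3) 11 (1961).

[Sa] Yu. Safarov, Fourier Tauberian theorems and applications, *J. Funct. Anal.* 185 (2001).

[Se] R. Seeley, A sharp asymptotic remainder estimate for the eigenvalues of the Laplacian in a domain of $\mathbb R^3$, *Adv. Math.* 29 (1978); An estimate near the boundary for the spectral function of the Laplace operator, *Amer. J. Math.* 102 (1980).

[TW] Q. Tang, Z. Wang, Strict Dirichlet Pólya inequality for simply connected planar domains, arXiv:2610.13139; Strict Neumann Pólya inequality for simply connected planar Lipschitz domains, arXiv:2612.14211.
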